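\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{propn}[lemma]{Proposition}
\newenvironment{pf}{\noindent{\bf Proof.}}{\hfill$\Box$\par\bigskip}

\newcommand{\uk}{\underline{k}}
\newcommand{\unu}{\underline{\nu}}

\title{\bf A Short Construction of Logarithmic Vector-Valued Modular Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $\rho$ be a $p$-dimensional representation of $SL_2(\mathbb{Z})$ such that the spectrum of $\rho(T)$ lies on the unit circle. Knopp and Mason proved that in all large weights the matrix-valued Poincar\'{e} series attached to $\rho$ converge and define meromorphic logarithmic modular forms. We give a short, self-contained proof. The estimate on which the theorem depends comes from a single induction, with no use of canonical words or bounds on their length. We also recover the free module theorem and the polynomial bounds for Fourier coefficients.
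\end{abstract}

\section{Introduction}

This note concerns the main result of the article \cite{KM3}, in which Knopp and Mason carried their theory of vector-valued modular forms \cite{KM1}, \cite{KM2} over to representations $\rho$ of $\Gamma=SL_2(\mathbb{Z})$ for which $\rho(T)$ need not be diagonalizable. Here $T$ is the translation $\tau\mapsto\tau+1$. The components of a modular form are then polynomials in $\log q$ whose coefficients are $q$-series. Assuming only that the eigenvalues of $\rho(T)$ lie on the unit circle, Knopp and Mason showed that suitable matrix-valued Poincar\'{e} series converge in large weight, and they determined the shape of the expansions at infinity (\cite{KM3}, Theorems 3.3 and 3.10). We prove the same statements, under the same hypothesis, as Theorems \ref{thmconv} and \ref{thmmain}.

\bigskip
The difficulty is to bound $\rho(M)^{-1}$ by a polynomial in the bottom row of $M$, for well-chosen representatives $M$ of $\langle T\rangle\backslash\Gamma$. The proof in \cite{KM3}, revised in \cite{KM4}, writes $M$ as a canonical word in the sense of Eichler \cite{E}. It bounds the length of the word by Lam\'{e}'s theorem, and the product of the exponents by an analysis of signs in three cases. Fedosova and Pohl \cite{FP1}, \cite{FP2} and Bajpai, Bhakta and Finder \cite{BBF} have obtained such bounds for much more general Fuchsian groups. They too start from Eichler's length estimate, and they control the parabolic exponents by a separate geometric argument. The existence of modular forms can also be deduced from the solution of the Riemann-Hilbert problem \cite{G} or from the theory of vector bundles \cite{CF}. The recent analytic treatment by Li, Wang and Zhang \cite{LWZ} quotes the convergence theorem from \cite{KM3}.

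\bigskip
Our observation is that neither the length nor the exponents need to be estimated. One step of the classical reduction algorithm of Lagrange and Gauss divides $|c\tau+d|$ by some number $R\geq\sqrt{2}$, and it uses a translation of size at most $R+1/2$. So it changes $\|\rho(M)^{-1}\|$ by a factor of at most $R^{\alpha}$ for a fixed $\alpha$, and the bound follows by induction. If we take $\tau=2i$, the induction has no initial cases other than $\pm I$. This is carried out in Subsection 3.2. Together with one lemma on Fourier series (Subsection 2.2), it yields the main theorem in Subsection 3.3. Beyond linear algebra and elementary function theory, we use only the convergence of $\sum|\omega|^{-k}$ over the nonzero points of a lattice in $\mathbb{C}$ for $k>2$.

\bigskip
The rest of the paper is not needed for the main theorem. It gives short proofs of two further results of \cite{KM3}: the free module theorem (Subsection 3.4) and the polynomial growth of Fourier coefficients (Section 4).

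\section{Logarithmic vector-valued modular forms}

\subsection{Notation and unrestricted forms}

We write $\tau=x+iy$ for a point of the upper half-plane $\mathfrak{H}$, and $q^s=e^{2\pi is\tau}$ for real $s$. Statements about $y\to\infty$ are meant uniformly for $|x|\leq 1/2$. Vectors carry the Euclidean norm and matrices the operator norm. Put
\[
S=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
T=\begin{pmatrix}1&1\\0&1\end{pmatrix},\quad
j(M,\tau)=c\tau+d\ \mbox{ for }\ M=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\Gamma,
\]
so that $j(M\gamma,\tau)=j(M,\gamma\tau)j(\gamma,\tau)$.

\medskip
Throughout, $\rho:\Gamma\to GL_p(\mathbb{C})$ is a representation such that \emph{every eigenvalue of $\rho(T)$ has absolute value $1$}. A holomorphic map $F:\mathfrak{H}\to\mathbb{C}^p$ is an \emph{unrestricted modular form} of weight $k\in\mathbb{Z}$ if
\[
F(\gamma\tau)=j(\gamma,\tau)^k\rho(\gamma)F(\tau),\qquad\gamma\in\Gamma.
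\]
An unrestricted \emph{matrix-valued} form of weight $\uk=(k_1,\ldots,k_p)\in\mathbb{Z}^p$ is a $p\times p$ matrix whose $n$th column is such a form of weight $k_n$. The corresponding automorphy factor is $J_{\uk}(\gamma,\tau)=\mathrm{diag}(j(\gamma,\tau)^{k_1},\ldots,j(\gamma,\tau)^{k_p})$.

\subsection{Logarithmic $q$-expansions}

As in \cite{KM3}, we rescale a Jordan basis so that
\[
\rho(T)=\mathrm{diag}(e^{2\pi i\mu_1}I_{m_1},\ldots,e^{2\pi i\mu_t}I_{m_t})\,(I+N),\qquad\mu_r\in\mathbb{R}.
\]
Here $N$ is block diagonal with blocks of sizes $m_1,\ldots,m_t$, each having $1$'s on the subdiagonal and $0$'s elsewhere. Given $\unu\in\mathbb{Z}^t$, define entire functions
\[
U(\tau)=\sum_{u=0}^{p-1}\binom{\tau}{u}N^u,\qquad
\Phi(\tau)=\mathrm{diag}(q^{\nu_1+\mu_1}I_{m_1},\ldots,q^{\nu_t+\mu_t}I_{m_t})\,U(\tau).
\]
The polynomial $U(\tau)$ is the matrix called $B_\rho(\tau)^{-1}$ in \cite{KM3}. It is the binomial series for $(I+N)^\tau$, and it commutes with the diagonal factor of $\Phi$. Hence
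\begin{equation}\label{group}
\Phi(\tau+\tau')=\Phi(\tau)\Phi(\tau'),\qquad\Phi(1)=\rho(T),\qquad U(\tau)^{-1}=U(-\tau).
\end{equation}

Let $F:\mathfrak{H}\to\mathbb{C}^p$ be holomorphic with $F(\tau+1)=\rho(T)F(\tau)$. We expand $F$ by the device familiar from Fuchsian differential equations. By (\ref{group}), $\Phi(-\tau)F(\tau)$ has period $1$, and its Fourier series gives a unique expansion
\begin{equation}\label{exp}
F(\tau)=U(\tau)\sum_s\mathbf{a}(s)q^s,\qquad\mathbf{a}(s)\in\mathbb{C}^p,
\end{equation}
in which the $r$th block $\mathbf{a}(s)_r$ is zero unless $s\in\mu_r+\mathbb{Z}$. For such $s$ and any $y>0$,
\begin{equation}\label{coeff}
\mathbf{a}(s)_r=\int_{-1/2}^{1/2}\bigl(U(-\tau)F(\tau)\bigr)_r\,q^{-s}\,dx.
\end{equation}
An unrestricted form $F$ is \emph{meromorphic}, \emph{holomorphic} or \emph{cuspidal} if $\mathbf{a}(s)$ vanishes for $s\ll0$, for $s<0$ or for $s\leq0$, respectively. For matrix-valued forms these conditions are imposed on each column.

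\begin{lemma}\label{lemgrowth}
Let $F$ be as in (\ref{exp}).\\
(a) $\mathbf{a}(s)=0$ for all $s<0$ if, and only if, $F$ grows at most polynomially as $y\to\infty$.\\
(b) $\mathbf{a}(s)=0$ for all $s\leq0$ if, and only if, $F\to0$ as $y\to\infty$.
\end{lemma}
\begin{pf}
If $F$ grows at most polynomially and $s<0$, let $y\to\infty$ in (\ref{coeff}) to get $\mathbf{a}(s)=0$. Conversely, if $\mathbf{a}(s)=0$ for all $s<0$ then, for some $\eta>0$,
\begin{equation}\label{asymp}
F(\tau)=U(\tau)\mathbf{a}(0)+O(e^{-\eta y}).
\end{equation}
This proves (a). The polynomial $U(\tau)\mathbf{a}(0)$ tends to $0$ exactly when it vanishes identically, that is, when $\mathbf{a}(0)=0$. This gives (b).
\end{pf}

By the Lemma, applied to $q^vF$ with $v$ a large integer in the meromorphic case, the three conditions are growth conditions on the span of the components of $F$. So they do not depend on a choice of basis, and they agree with those of \cite{KM3}.

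\section{Matrix-valued Poincar\'{e} series}

\subsection{Definition and transformation law}

\begin{defn}[\cite{KM3}]
For $\unu\in\mathbb{Z}^t$ and $\uk\in\mathbb{Z}^p$, set
\begin{equation}\label{PS}
P(\tau)=P_{\uk}(\unu,\tau)=\frac12\sum_{M\in\langle T\rangle\backslash\Gamma}\rho(M)^{-1}\Phi(M\tau)J_{\uk}(M,\tau)^{-1}.
\end{equation}
\end{defn}
Since $\Phi(\tau+1)=\rho(T)\Phi(\tau)$, each term depends only on the coset of $M$. If the series converges absolutely, then the identity $\rho(M)^{-1}=\rho(\gamma)\rho(M\gamma)^{-1}$ and the reindexing $M\mapsto M\gamma$ give
\begin{equation}\label{law}
P(\gamma\tau)J_{\uk}(\gamma,\tau)^{-1}=\rho(\gamma)P(\tau),\qquad\gamma\in\Gamma.
\end{equation}
A coset is determined by its bottom row $(c,d)$, and those with $c=0$ are the cosets of $\pm I$. Let $P^*(\tau)$ be the part of (\ref{PS}) with $c\neq0$.

\subsection{Convergence of the series}

For $\delta>0$ let $\mathcal{S}_\delta=\{\tau : |x|\leq1/\delta,\ y\geq\delta\}$.

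\begin{thm}\label{thmconv}
There is a constant $\alpha\geq0$, depending only on $\rho$, such that the following holds for all $\unu$ whenever every $k_n>\alpha+2$. The series $P_{\uk}(\unu,\tau)$ converges absolutely and uniformly in each $\mathcal{S}_\delta$, its sum is an unrestricted matrix-valued modular form of weight $\uk$, and $P^*(\tau)\to0$ as $y\to\infty$.
\end{thm}

The constant $\alpha$ is determined by a single reduction step.

\begin{lemma}\label{lemstep}
There is a constant $\alpha\geq0$ with the following property. If $w\in\mathfrak{H}$ satisfies $|\Re(w)|\leq1/2$ and $\Im(w)\leq1/2$, then there is $\gamma\in\Gamma$ with
\[
|\Re(\gamma w)|\leq1/2,\qquad j(\gamma,w)=w,\qquad\|\rho(\gamma)^{\pm1}\|\leq|w|^{-\alpha}.
\]
\end{lemma}
\begin{pf}
Put $R=1/|w|$, so that $R\geq\sqrt2$. Let $l$ be an integer nearest to $\Re(1/w)$ and take $\gamma=T^lS$. Then $\gamma w=l-1/w$, and the first two conditions hold. Because the $\mu_r$ are real, $\|\rho(T^{\pm l})\|=\|U(\pm l)\|$. Now $U$ is a polynomial of degree less than $p$ and $|l|\leq R+1/2$. Therefore $\|\rho(\gamma)^{\pm1}\|\leq KR^{p-1}$, where $K\geq1$ depends only on $\rho$. Since $R\geq\sqrt2$, this is at most $R^\alpha$ for $\alpha=p-1+2\log_2K$.
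\end{pf}

Call $M\in\Gamma$ \emph{centered} if $|\Re(M(2i))|\leq1/2$, and put $h(M)=|j(M,2i)|=|2ic+d|$. Every coset $\langle T\rangle M$ contains a centered element.

\begin{propn}\label{propbound}
If $M$ is centered, then $\|\rho(M)^{-1}\|\leq C\,h(M)^\alpha$, where $C=\max\|\rho(\pm I)\|$.
\end{propn}
\begin{pf}
Use induction on the positive integer $h(M)^2=4c^2+d^2$. If $c=0$ then $M=\pm I$, because $M$ is centered, and the bound holds. If $c\neq0$ then $w=M(2i)$ has imaginary part $2/(4c^2+d^2)\leq1/2$. Take $\gamma$ as in Lemma \ref{lemstep}. Then $\gamma M$ is centered and $h(\gamma M)=|w|h(M)<h(M)$, so
\[
\|\rho(M)^{-1}\|\leq\|\rho(\gamma M)^{-1}\|\,\|\rho(\gamma)\|\leq C\bigl(|w|h(M)\bigr)^\alpha|w|^{-\alpha}=C\,h(M)^\alpha,
\]
as required.
\end{pf}

\noindent{\bf Proof of Theorem \ref{thmconv}.}
Choose centered representatives in (\ref{PS}). Let $c\neq0$ and $\tau\in\mathcal{S}_\delta$. From $|c\tau+d|\geq|c|y$ we obtain
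\begin{gather*}
\Bigl|M\tau-\frac ac\Bigr|=\frac1{|c|\,|c\tau+d|}\leq\frac1y,\\
h(M)\leq|c\tau+d|+|c|\,|\tau-2i|\leq\Bigl(1+\frac{|\tau-2i|}{y}\Bigr)|c\tau+d|.
\end{gather*}
The first inequality, used at $\tau$ and at $2i$, shows that $|M\tau|\leq|M(2i)|+1/2+1/\delta\leq2+1/\delta$. As $\Phi$ is entire, $\Phi(M\tau)$ is bounded independently of $M$ and $\tau$. In the second inequality, the factor in parentheses is bounded in $\mathcal{S}_\delta$. By Proposition \ref{propbound}, the $n$th column of the term indexed by $M$ is therefore
\[
O\bigl(h(M)^\alpha|c\tau+d|^{-k_n}\bigr)=O\bigl(|2ic+d|^{\alpha-k_n}\bigr),
\]
uniformly in $M$ and in $\tau\in\mathcal{S}_\delta$. The right side is summable over $(c,d)$, since $k_n-\alpha>2$. This proves absolute and uniform convergence. The strips exhaust $\mathfrak{H}$, so $P$ is holomorphic in $\mathfrak{H}$ and satisfies (\ref{law}). The left side shows that each term of $P^*$ tends to $0$ as $y\to\infty$, and by uniform convergence so does $P^*$. \hfill$\Box$

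\subsection{$q$-expansions of the columns}

Suppose now that $\rho(-I)=\epsilon I$ with $\epsilon=\pm1$. Every $\rho$ is a direct sum of at most two such representations, since $-I$ is central of order $2$.

\medskip
Replacing $M$ by $-M$ multiplies the $n$th column of a term of (\ref{PS}) by $\epsilon(-1)^{k_n}$. If this sign is $-1$, the $n$th column of $P$ is zero. If it is $+1$, that column is $\Phi e_n+P^*e_n$, where $e_n$ is the $n$th standard basis vector. In this case $F=P^*e_n$ satisfies $F(\tau+1)=\rho(T)F(\tau)$, because $Pe_n$ and $\Phi e_n$ do, and $F\to0$ as $y\to\infty$. By Lemma \ref{lemgrowth}(b), only positive exponents occur in the expansion of $F$. This gives the theorem of Knopp and Mason, assertions (a)--(c) being read off from (\ref{column}).

\begin{thm}\label{thmmain}
Let $\rho(-I)=\epsilon I$ and $\unu\in\mathbb{Z}^t$, and let every $k_n>\alpha+2$. Then $P=P_{\uk}(\unu,\tau)$ is a meromorphic matrix-valued modular form of weight $\uk$. If $(-1)^{k_n}\neq\epsilon$, its $n$th column is zero. If $(-1)^{k_n}=\epsilon$ and $n$ belongs to the $r$th block, the expansion (\ref{exp}) of its $n$th column is
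\begin{equation}\label{column}
P(\tau)e_n=U(\tau)\Bigl(q^{\nu_r+\mu_r}e_n+\sum_{s>0}\mathbf{a}_n(s)q^s\Bigr).
\end{equation}
In particular, when $(-1)^{k_n}=\epsilon$ for all $n$:\\
(a) if $\min_r(\nu_r+\mu_r)>0$, then $P$ is cuspidal (and may be zero);\\
(b) if $\min_r(\nu_r+\mu_r)=0$, then $P$ is holomorphic and nonzero;\\
(c) if $\min_r(\nu_r+\mu_r)<0$, then $P$ is nonzero and has a pole at infinity. \hfill$\Box$
\end{thm}

To recover the entrywise formula of \cite{KM3}, let row $m$ belong to the $r$th block and put $m'=m_1+\cdots+m_{r-1}$. Multiplying out (\ref{column}) gives
\[
P(\tau)_{mn}=d_{mn}\binom{\tau}{m-n}q^{\nu_r+\mu_r}
+\sum_{u=0}^{m-m'-1}\binom{\tau}{u}\sum_{l+\mu_r>0}a_{m-u,n}(l)\,q^{l+\mu_r}.
\]
Here $d_{mn}$ is $1$ if $m'<n\leq m$ and $0$ otherwise, $l$ runs over integers, and $a_{i,n}(l)$ is the $i$th coordinate of $\mathbf{a}_n(l+\mu_r)$.

\subsection{The free module theorem}

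Let $\mathcal{H}(k,\rho)$ be the space of holomorphic forms of weight $k$, and $\mathcal{H}(\rho)=\bigoplus_k\mathcal{H}(k,\rho)$. We use the classical facts that the ring of scalar holomorphic modular forms on $\Gamma$ is the polynomial ring $\mathcal{M}=\mathbb{C}[E_4,E_6]$, that $E_4$ and $E_6$ are $1+O(q)$ and have no common zero in $\mathfrak{H}$, and that $\mathcal{M}$ contains the form $\Delta=q+O(q^2)$ of weight $12$.

\begin{thm}\label{thmfree}
The $\mathcal{M}$-module $\mathcal{H}(\rho)$ has a basis of $p$ homogeneous elements.
\end{thm}

Poincar\'{e} series with poles are used to determine the rank in \cite{BG} and \cite{LWZ}, for diagonalizable $\rho(T)$. Below they also supply finite generation, so that no Wronskian or dimension count is needed. The last paragraph of the proof is the divisibility argument of Marks and Mason \cite{MM}, in the form given in \cite{LWZ}, Subsection 2.2.

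\bigskip
\begin{pf}
We may assume that $\rho(-I)=\epsilon I$. Take $\uk=(k,\ldots,k)$ with $k>\alpha+2$ and $(-1)^k=\epsilon$, and choose $\unu$ with $-1\leq\nu_r+\mu_r<0$ for all $r$. As $y\to\infty$ both $\Phi^{-1}$ and $P^*$ tend to $0$, so $\Phi^{-1}P=I+\Phi^{-1}P^*\to I$. Hence $A=\Delta P$ has determinant not identically zero. By (\ref{column}), its columns lie in $\mathcal{H}(k+12,\rho)$.

\medskip
We have $(\det\rho)^{12}=1$, since $\Gamma$ is generated by $S$ and $ST$, of orders $4$ and $6$. So for $F\in\mathcal{H}(l,\rho)$, the components of
\[
(\det A)^{12}A^{-1}F=(\det A)^{11}\,\mathrm{adj}(A)\,F
\]
transform as scalar forms of weight $l+(12p-1)(k+12)$. They are holomorphic in $\mathfrak{H}$ and grow at most polynomially, so they belong to $\mathcal{M}$. This map and multiplication by $A$ give injections of $\mathcal{M}$-modules
\[
\mathcal{M}^p\hookrightarrow\mathcal{H}(\rho)\hookrightarrow\mathcal{M}^p.
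\]
As $\mathcal{M}$ is a Noetherian domain, $\mathcal{H}(\rho)$ is finitely generated and has rank $p$.

\medskip
Let $\{F_i\}$ be a homogeneous generating set of least size. If it is not a basis, choose a nontrivial homogeneous relation $\sum f_iF_i=0$ of least weight. No $f_i$ is a nonzero constant, since no generator is redundant. So $f_i=E_4f_i'+E_6f_i''$ with homogeneous $f_i',f_i''\in\mathcal{M}$. The function
\[
G=E_6^{-1}\sum f_i'F_i=-E_4^{-1}\sum f_i''F_i
\]
has no poles in $\mathfrak{H}$, and it lies in $\mathcal{H}(\rho)$ by Lemma \ref{lemgrowth}(a). Write $G=\sum g_iF_i$ with homogeneous $g_i\in\mathcal{M}$. The relations $\sum(f_i'-E_6g_i)F_i=0$ and $\sum(f_i''+E_4g_i)F_i=0$ have smaller weight than the one we chose, so they are trivial. Then $f_i=E_4E_6g_i-E_6E_4g_i=0$ for all $i$, a contradiction.
\end{pf}

\section{Polynomial growth of Fourier coefficients}

As in \cite{KM1}, \cite{KM3} and \cite{KM4} we use Hecke's method, but the only estimate for $\rho$ that we need is Lemma \ref{lemstep}. That Lemma remains true if $\alpha$ is increased. By Theorem \ref{thmfree} we may therefore assume that $k+\alpha\geq0$ whenever $\mathcal{H}(k,\rho)\neq0$. For a nonzero $F\in\mathcal{H}(k,\rho)$ put
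\[
\sigma=(k+\alpha)/2,\qquad\phi(\tau)=y^\sigma\|F(\tau)\|.
\]
With $w$ and $\gamma$ as in Lemma \ref{lemstep}, we have $F(w)=w^{-k}\rho(\gamma)^{-1}F(\gamma w)$ and $\Im(\gamma w)=\Im(w)/|w|^2$. Hence
\[
\phi(w)\leq\phi(\gamma w),\qquad 2\,\Im(w)\leq\Im(\gamma w)\leq1/\Im(w).
\]
Start from $\tau$ with $|x|\leq1/2$ and $y\leq1/2$, and repeat this step until the imaginary part exceeds $1/2$. We reach a point $z$ with
\[
|\Re(z)|\leq1/2,\qquad1/2<\Im(z)\leq1/y,\qquad\phi(\tau)\leq\phi(z).
\]

\medskip
By (\ref{asymp}), $\phi(z)=O(\Im(z)^{\sigma+p-1})$ in general, and $\phi(z)=O(1)$ if $F$ is cuspidal. Thus $F(\tau)=O(y^{-2\sigma-p+1})$ in general, and $F(\tau)=O(y^{-\sigma})$ in the cuspidal case. Taking $y=1/s$ in (\ref{coeff}) and $\beta=\alpha+p-1$, we arrive at

\begin{thm}
There is a constant $\beta$, depending only on $\rho$, such that the coefficients in (\ref{exp}) of any $F\in\mathcal{H}(k,\rho)$ satisfy $\mathbf{a}(s)=O(s^{k+\beta})$ as $s\to\infty$. For cuspidal $F$ the exponent may be replaced by $(k+\beta)/2$. \hfill$\Box$
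\end{thm}

\end{document}
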